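\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{rmk}[Theorem]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\QQ}{\overline{\Q}}
\newcommand{\kb}{\overline{k}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
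\newcommand{\N}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}

\title{Non-abelian Lubin-Tate theory over the residue field for $\GL_n$ and other reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be any non-Archimedean local field, with residue field $k$, and let $B/F$ be the division algebra of invariant $1/n$. For every $n\geq 2$ we construct a variety of dimension $n-1$ over $\kb$, with smooth projective components and an action of $\GL_n(F)\times B^\times\times W_F$. Its middle cohomology realizes the Jacquet-Langlands and local Langlands correspondences for all supercuspidal representations, and contains no other smooth irreducible representation of $\GL_n(F)$. The variety can be chosen stable if and only if $n$ is even. We prove a version for every basic local Shimura variety of dimension at least two.
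\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field whose residue field $k$ has characteristic $p$, and let $B/F$ be the central division algebra of invariant $1/n$. A supercuspidal representation of $\GL_n(F)$ determines a representation of $B^\times$ and a representation of the Weil group $W_F$. All three occur together in the $\ell$-adic cohomology of the Lubin-Tate tower, which consists of rigid spaces of dimension $n-1$. This is a theorem of Deligne and Carayol~\cite{Car} for $n=2$, and of Boyer~\cite{Boy} and Harris-Taylor~\cite{HT} in general.

Weinstein~\cite{W09} showed that for $n=2$ and $p$ odd the tower can be traded for an algebraic object over $\kb$. He built a stable curve, independent of $\ell$, whose $H^1$ realizes both correspondences for every supercuspidal representation and contains no other irreducible representation. He later found the same curves in the semistable reduction of the tower~\cite{W16}. Imai and Tsushima~\cite{IT1} computed the reduction at level three for all $p$.

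For larger $n$, attention has centered on affinoids in the tower whose reductions account for particular families of supercuspidals. See Yoshida~\cite{Yos}, Boyarchenko-Weinstein~\cite{BW}, Imai-Tsushima~\cite{IT2}, Tokimoto~\cite{Tok} and Onishi~\cite{Oni}, and see Takaya~\cite{Tak} for other groups. These reductions are explicit, but they are not proper.

In this paper we extend the main theorem of~\cite{W09} to every $n$ and every $p$, and we determine when the variety can be stable. The method is not special to $\GL_n$.

\subsection{The Correspondences}
Let $\ell\neq p$ be prime. For a supercuspidal representation $\pi$ of $\GL_n(F)$ over $\QQ_\ell$, write $\check\pi$ for its contragredient, $\JL(\pi)$ for the corresponding representation of $B^\times$, and $\rec(\pi)$ for its Langlands parameter. Put $\mathcal{L}(\pi)=\rec(\pi)(\frac{1-n}{2})$. Let $H^i_{\mathrm{LT}}$ be the compactly supported cohomology of the Lubin-Tate tower. By \cite{Boy,HT,Mie10} it has no supercuspidal subquotient for $i\neq n-1$, and
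\begin{equation}\label{NALT}
\Hom_{\GL_n(F)}\left(H^{n-1}_{\mathrm{LT}}(n-1),\pi\right)\cong\JL(\pi)\otimes\mathcal{L}(\pi).
\end{equation}
Our conventions for the group actions, and hence for contragredients, are those for which \eqref{NALT} holds.

\subsection{Statement of main theorem}
A {\em variety} will be a reduced separated $\kb$-scheme $\X$, locally of finite type, whose irreducible components are projective. As in~\cite{W09} there may be infinitely many components. We set
$$H_i(\X)=\varinjlim H^i(\X',\Q_\ell)^*,\qquad H^i(\X,\QQ_\ell)=\varprojlim H^i(\X',\QQ_\ell)=\Hom(H_i(\X),\QQ_\ell),$$
where $\X'$ runs over finite unions of components. An action of a group which maps to $\Gal(\kb/\F_p)$ is {\em semilinear} if it covers the action on $\kb$.

\begin{defn}
A variety of pure dimension is {\em stable} if its irreducible components are smooth, it is \'etale locally a product of normal crossings hypersurfaces, and its dualizing sheaf $\omega$ is ample on every component.
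\end{defn}

\begin{Theorem}\label{mainthm}
Let $F$ be any non-Archimedean local field and let $n\geq 2$. There exists a variety $\X$ over $\kb$ of pure dimension $n-1$, with smooth irreducible components and a semilinear action of $\GL_n(F)\times B^\times\times W_F$, such that for every prime $\ell\neq p$ and every smooth irreducible representation $\pi$ of $\GL_n(F)$ over $\QQ_\ell$,
$$\Hom_{\GL_n(F)}\left(\pi,H^{n-1}(\X,\QQ_\ell)\right)\cong
\begin{cases}\JL(\check\pi)\otimes\mathcal{L}(\check\pi),&\pi\text{ supercuspidal,}\\ 0,&\text{otherwise.}\end{cases}$$
There exists a stable such $\X$ if and only if $n$ is even.
\end{Theorem}

For $n\geq 3$ this comes from a result about all reductive groups. Let $(G,b,\mu)$ be a local Shimura datum over $F$, with $\mu$ minuscule and $b$ basic~\cite{SW,FS}. Let $J$ be the inner form of $G$ attached to $b$, let $E$ be the reflex field, and let $d$ be the dimension of the associated tower $\M$. Let $\HH_\ell$ be the summand of $\bigoplus_iH^i_c(\M,\Q_\ell(d))$ belonging to the representations of $G(F)$ with supercuspidal Fargues-Scholze parameter. Kottwitz's conjecture predicts its structure, but we do not use the conjecture.

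\begin{Theorem}\label{general}
Assume $d\geq 2$. There exists a variety $\X$ over $\kb$ of pure dimension $d$, with a semilinear action of $G(F)\times J(F)\times W_E$, such that $H_d(\X)\cong\HH_\ell$ equivariantly for every $\ell\neq p$. Moreover:
\begin{itemize}
\item[(i)] If $d$ is even, every component of $\X$ can be taken to be $\pr^d$ or $\pr^1\times\pr^{d-1}$.
\item[(ii)] If $d$ is odd and $G$ and $J$ have cuspidal types (Defn.~\ref{types}), then $\X$ can be taken to be stable.
\end{itemize}
\end{Theorem}

The hypothesis in (ii) holds for all inner forms of $\GL_n$, for every $p$.

\begin{rmk}
These are existence theorems. Unlike the curve of~\cite{W09}, our varieties are not given by explicit equations, and their construction takes the cohomology of the tower as an input. For $n\geq 3$ we do not claim that they are reductions of the tower. For even $n\geq4$ the worst singularity of our stable variety is $xy=zw=0$; one can have normal crossings instead by giving up the ampleness of $\omega$. For odd $n$ we do not know whether normal crossings can be achieved.
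\end{rmk}

\subsection{Outline of the construction}
To obtain exact multiplicities for all $\ell$ at once, one must control the Schur indices of $\HH_\ell$. After preparations in \S\ref{tower}, we show in \S\ref{rationality} that $\HH_\ell$ is defined over $\Q$ if $d$ is even, and over the endomorphism algebra of a supersingular elliptic curve if $d$ is odd. This rests on Scholze's motivic version~\cite{Sch2} of~\cite{FS}. For $\GL_n$ over a $p$-adic field, the Brauer classes of $\JL(\pi)$ and $\mathcal{L}(\pi)$ have been compared by Prasad-Ramakrishnan~\cite{PR}, Suzuki~\cite{Suz} and Xu~\cite{Xu}, and we claim no priority for that comparison. The use of the cup product at the real places is an idea of Mieda~\cite{Mie20}.

In \S\ref{realization} we turn a presentation of the resulting module into a variety. In \S\ref{construction} we build the stable variety. The difficulty there is that Poincar\'e duality tends to produce each class twice. We get around it with a stable surface which has $H^1=0$ and prescribed $H^3$, and we move that $H^3$ to the middle degree with a Fermat hypersurface. These two varieties are described in \S\ref{appendix}.

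\section{The supercuspidal cohomology of a local Shimura variety}\label{tower}

\subsection{The Tower.}
Let $C$ be a completed algebraic closure of $F$. For $K\subset G(F)$ compact open, $\M_K$ denotes the local Shimura variety over $C$. It is smooth and partially proper of dimension $d$, and $\GG=G(F)\times J(F)\times W_E$ acts on the tower. Write $H_i(\M)=\varinjlim_KH_c^{2d-i}(\M_K,\Q_\ell(d))$. For $g\in\GG$ let $a(g)$ be the integer such that $g$ acts on $\kb$ by $x\mapsto x^{p^{a(g)}}$. Compact induction is written $\ind$.

Representations of $G(F)$ and $J(F)$ are regarded as sheaves on $\Bun_G$, by extension by zero from the open strata $1$ and $b$. We use the following results of~\cite{FS}.
\begin{itemize}
\item[(F1)] Excursion operators act naturally on all sheaves, integrally as well. They attach to an irreducible $\pi$ over $\QQ_\ell$ or $\overline\F_\ell$ a semisimple parameter $\varphi_\pi$. This is compatible with twists, central characters, contragredients and parabolic induction, and is the usual parameter for $\GL_n$ (Thm.~I.9.6).
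\item[(F2)] The Hecke operators $T_r$ are monoidal in the representation $r$ of $\hat G$, and $T_{r^\vee}$ is adjoint to $T_r$. They commute with excursion operators and preserve compactness and admissibility (\S IX.2). For the minuscule $r$ attached to $\mu$, the stalk of $T_r\pi$ at $b$ is $R\Gamma_c(\M)\otimes^L_{G(F)}\pi\,[d](d/2)$. The same holds for $r^\vee$ with $G$ and $J$ exchanged (\S IX.3).
\item[(F3)] The parameter of an irreducible sheaf on a non-basic stratum factors through a proper Levi subgroup (Thm.~IX.7.2).
\item[(F4)] Over $\QQ_\ell$, perfect complexes on the stack of parameters act on compact sheaves, and $T_r$ with its Weil action is given by the tautological bundle attached to $r$. The unramified twists of a supercuspidal parameter $\varphi$ form a smooth connected component $C_\varphi$ of this stack (\S\S X.1, X.2).
\end{itemize}
Here a semisimple parameter is {\em supercuspidal} if its centralizer is finite modulo the center of $\hat G$. By (F1), the $\pi$ with supercuspidal parameter make up a union of supercuspidal Bernstein components. By \cite[Thm.~1.1]{Sch2} this union does not depend on $\ell$ or on the isomorphism $\QQ_\ell\cong\CC$, so it is stable under $\Aut(\CC)$.

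For $K$ pro-$p$, let $e$ be the central idempotent of the Hecke algebra of $(G(F),K)$ which cuts out this union. It is $\Q$-valued and invariant under inversion. It is supported in the common kernel of the unramified characters. Define $e'$ in the same way for a pro-$p$ open subgroup $K'\subset J(F)$, and put $U=K\times K'$.

\subsection{Connected Components.}\label{components}
Let $\Lambda=\Hom(\Hom_F(G,\mathbf{G}_m),\Z)$. Pushing out along the characters of $G$ gives a locally constant map from $\M$ to a $\Lambda$-torsor, on which $\GG$ acts through a homomorphism $\delta\colon\GG\to\Lambda$. Fix a uniformizer $\varpi$, and let $\Xi$ be the group of elements $\lambda(\varpi)$, for $\lambda$ a central cocharacter defined over $F$. The copies of $\Xi$ in $G(F)$ and $J(F)$ have the same orbits on $\M$, and $\delta$ embeds $\Xi$ in $\Lambda$ with finite index. Put
$$\N=\M/\Xi,\qquad \overline\GG=G(F)/\Xi\times J(F)/\Xi\times W_E,\qquad \PP=\ker\left(\overline\GG\to\Lambda/\delta(\Xi)\right).$$
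A fiber of $\M$ over the torsor maps isomorphically onto an open and closed part $\N^\circ$ of $\N$, with stabilizer $\PP$. Let $\HH^\circ_\ell\subset\bigoplus_iH_i(\N^\circ)$ be the part cut out by the idempotents $e$.

Then $\HH_\ell$ is a finite sum of representations $\ind_{\ker\delta}^{\GG}\HH_\ell^\circ$, one for each orbit of fibers. So it is enough to fix $\N^\circ$ and to find a variety $\X^\circ$ with a semilinear action of $\PP$ and $H_d(\X^\circ)\cong\HH^\circ_\ell$. We then take for $\X$ the disjoint union of the varieties $\GG\times_{\ker\delta}\X^\circ$.

\subsection{Action of $W_E$.}

\begin{prop}\label{structure}
The part of $\bigoplus_iH_i(\N)\otimes\QQ_\ell$ cut out by the idempotents $e$ has finite-dimensional $U$-invariants. It is a direct sum of representations $\pi\otimes\pi'\otimes\sigma(d/2)$, where $\pi$ and $\pi'$ have supercuspidal parameters and $\sigma$ has finite image. Each $\pi\otimes\pi'$ occurs in at most one degree.
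\end{prop}

\begin{proof}
Let $\pi$ be trivial on $\Xi$, with supercuspidal parameter $\varphi$. Only finitely many such $\pi$ have $K$-invariants. Supercuspidals are projective and injective for $G(F)/\Xi$ and $J(F)/\Xi$. So by (F2) the cohomology of $T_r\pi$ is the multiplicity space of $\check\pi$ in $H_*(\N)(-d/2)$. By (F2) and (F3), $T_r\pi$ is supported on the stratum $b$, has finite length, and has parameter $\varphi$. It is inflated from $J(F)/\Xi$, so it is a finite sum of shifts of irreducibles $\pi'$. The same applies to $T_{r^\vee}\pi'$.

Some power of $\varphi(\mathrm{Frob})$ is central, and the central character of $\pi$ has finite order. Hence $\varphi$ is trivial on an open subgroup $W'\subset W_E$ of finite index which acts trivially on $\hat G$. Every unramified twist of $\varphi$ sends $w\in W'$ to a central element. Thus $w$ acts on the tautological bundle over $C_\varphi$ by a function whose value at $\varphi$ is $1$. By (F4), $W'$ acts trivially on $T_r\pi$. This proves all but the last claim.

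The parameters in $C_\varphi$ all have the same projection to the adjoint group of $\hat G$, up to conjugacy, and this projection has a finite centralizer $S$. If $r'$ is trivial on the center of $\hat G$, its bundle on $C_\varphi$ is therefore associated with a representation of $S$. So the sheaves $T_{r'}\pi$ are sums of copies of finitely many compact sheaves, and their degrees are bounded independently of $r'$.

Suppose $\pi'[i]$ and $\pi'[j]$ are summands of $T_r\pi$. We have $R\Hom(T_r\pi,\pi')=R\Hom(\pi,T_{r^\vee}\pi')$. The self-extensions of $\pi$ and of $\pi'$ are both $H^*(\Xi,\QQ_\ell)$, and non-isomorphic supercuspidals have no extensions. Comparing Poincar\'e polynomials shows that $\pi[-i]$ is a summand of $T_{r^\vee}\pi'$. Then $\pi[s(j-i)]$ is a summand of $T_{(r^\vee\otimes r)^{\otimes s}}\pi$ for all $s\geq1$, so $i=j$.
\end{proof}

Let $\RR=\Q[U\backslash\PP/U]$ be the Hecke algebra, with $W_E$ regarded as discrete. It has the involution $[g]^*=p^{a(g)d}[g^{-1}]$. Put $M_\ell=(\HH_\ell^\circ)^U=\bigoplus_iM_{\ell,i}$.

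Since $\PP$ is normal of finite index in $\overline\GG$, Prop.~\ref{structure} shows that $M_\ell$ is a finite-dimensional semisimple $\RR\otimes\Q_\ell$-module. Distinct $M_{\ell,i}$ have no constituent in common, because the induction of $H_i(\N^\circ)$ to $\overline\GG$ lies in $H_i(\N)$. Finally, $\pi$, $\pi'$ and $\sigma$ are unitary. So for any $\QQ_\ell\cong\CC$, the space $M_\ell\otimes\CC$ has a positive definite Hermitian form for which $*$ is the adjoint.

\subsection{The Cup Product.}

\begin{prop}\label{cup}
For all large $\ell$, there is a nondegenerate $(-1)^d$-symmetric bilinear form on $M_\ell$ for which $*$ is the adjoint.
\end{prop}

\begin{proof}
Take $\ell$ so large that $e$ is $\ell$-integral, and that the finitely many parameters occurring in $P=\Z_\ell[G(F)/K\Xi]e$ have image of order prime to $\ell$. The reductions of these parameters have no invariants in the Lie algebra of the adjoint group, so they factor through no proper Levi subgroup.

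Let $\overline P=P\otimes\overline\F_\ell$, and let $\iota$ be the inclusion of the stratum $1$. The excursion algebra acts on $\overline P$, hence on $R\iota_*\overline P$, through a quotient supported at the reduced parameters. By (F3), $\iota_!\overline P=R\iota_*\overline P$. This persists over $C$ by \cite[Cor.~V.2.3]{FS}. Note that $\overline P$ is the $e$-part of both the compact and the smooth induction of $\overline\F_\ell$ from $K\Xi$, because supercuspidal matrix coefficients have compact support modulo $\Xi$.

Let $\mathcal{F}$ be the flag variety receiving the period map of $\M$. The map $[\mathcal{F}/K']\to\Bun_{G,C}$ is cohomologically smooth, and the pullback of $[*/K\Xi]$ along it is $[\N_K/K']$. By smooth base change and the properness of $\mathcal{F}$,
$$eR\Gamma_c(\N_K,\overline\F_\ell)^{K'}\to eR\Gamma([\N_K/K'],\overline\F_\ell)$$
is an isomorphism. By Poincar\'e duality, the cup product is perfect on the left-hand side. That complex is the reduction of $eR\Gamma_c(\N_K,\Z_\ell)^{K'}$, which is perfect by (F2) since $P$ is admissible. So the cup product is perfect over $\Z_\ell$, and hence over $\Q_\ell$.

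Restricting to $\N^\circ$, we get perfect invariant pairings $M_{\ell,i}\times M_{\ell,2d-i}\to\Q_\ell(d)$. The one with $i=d$ is $(-1)^d$-symmetric. Use these pairings for $i\leq d$, and define the form for $i>d$ by $(-1)^d$-symmetry.
\end{proof}

\section{Realization over a division algebra}\label{rationality}

Let $\EE/\F_p$ be a supersingular elliptic curve whose Frobenius endomorphism $\Pi$ satisfies $\Pi^2=-p$. Put $m=\lfloor d/2\rfloor$ and
$$(\OO,\TT_\ell,\Phi)=\begin{cases}(\Z,\ \Q_\ell(m),\ p^m),& d\text{ even,}\\ (\End\EE_{\kb},\ H_1(\EE_{\kb})(m),\ p^m\Pi),& d\text{ odd.}\end{cases}$$
Let $\DD=\OO\otimes\Q$. For odd $d$ this is the quaternion algebra ramified at $p$ and $\infty$. In both cases $\DD\otimes\Q_\ell=\End\TT_\ell$. An element $g\in\PP$ acts through $\Gal(\kb/\F_p)$ on $\TT_\ell$, as $\Phi^{a(g)}$, and on $\DD$, as conjugation by $\Phi^{a(g)}$.

\begin{Theorem}\label{rational}
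There is a right $\DD$-vector space $V$ with a semilinear action of $\PP$ such that $V\otimes_\DD\TT_\ell\cong\HH_\ell^\circ$ for every $\ell\neq p$. It is a direct sum of simple modules. Each $V^U$ is finite-dimensional and is fixed pointwise by an open subgroup of finite index in $W_E$.
\end{Theorem}

\subsection{The Motive.}
Write $\mathcal{D}$ for Berkovich motives with rational coefficients~\cite{Sch1}. We need three facts.
\begin{itemize}
\item[(M1)] The compact objects of $\mathcal{D}(C)$ have a bounded weight structure whose heart is the category of Chow motives over $\kb$, embedded by pullback. The $\ell$-adic realization extends that of Chow motives, and on the motive $M(X)$ of a smooth partially proper rigid space it gives $H_*(X)$. See \cite[\S\S10--11]{Sch1} and~\cite{BGV}.
\item[(M2)] Suppose a motive over a finite extension $L/F$ becomes compact over $C$. After enlarging $L$, it lies in the thick subcategory generated by Chow motives over the residue field of $L$. This is (M1) together with the continuity of $\mathcal{D}$; see \cite{Sch1} and \cite[\S1]{BGV}.
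\item[(M3)] On $\Bun_{G,C}$, extension by zero from an open stratum and restriction to a stratum preserve compact motives. The compact motives on the stratum $b$ form the thick subcategory generated by the $\ind_{K''}^{J(F)}A$, with $K''$ open pro-$p$ and $A\in\mathcal{D}(C)$ compact \cite[\S3]{Sch2}.
\end{itemize}

\begin{prop}\label{motive}
For $x\in\RR$, the number $\tau(x)=\sum_i(-1)^i\tr(x\mid M_{\ell,i})$ is rational and independent of $\ell$. The function $\tau$ is also the difference of the traces of $\RR$ on two isocrystals over $\kb$ which are isoclinic of slope $d/2$.
\end{prop}

\begin{proof}
Both maps in the Hecke correspondence of $\mu$ are proper and cohomologically smooth. So the motivic Hecke operator has a right adjoint which commutes with colimits, and it preserves compact objects. Applying it to $\ind_K^{G(F)}\Q$ and using (M3), we find that $M(\M_K)$ is compact as a motive with $J(F)$-action. Taking $\Xi$-coinvariants and applying $e'$ sends $\ind_{K''}^{J(F)}A$ to a finite sum of copies of $A$. Hence
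$$N=ee'M(\N_K^\circ)^{K'}$$
is compact in $\mathcal{D}(C)$. By Prop.~\ref{structure}, $e'$ acts as the identity on $M_\ell$, so the $\ell$-adic realization of $N$ has homology $M_\ell$.

Let $t(N)$ be the weight complex~\cite{Bon}, a bounded complex of Chow motives up to homotopy. A double coset $[g]$ acts semilinearly on $N$, and hence on $t(N)$. Relative Frobenius is a natural isomorphism on Chow motives. Composing with its $a(g)$-th power gives a ring homomorphism $\RR\to\End t(N)$. This does not change the action on \'etale homology, on which absolute Frobenius acts trivially. By the weight spectral sequence, $\tau(x)$ is the Lefschetz number of $x$ on $t(N)$. It is therefore rational, and it is the same in all $\ell$-adic theories and in the crystalline one~\cite{KM}.

Let $h(N)$ be the homology of the crystalline realization of $t(N)$. We normalize slopes so that those of $H_1$ lie in $[0,1]$. Let $\tau_s$ be the alternating trace of $\RR$ on the part of $h(N)$ of slope $s$. Then $\tau=\sum_s\tau_s$, and we must show $\tau=\tau_{d/2}$.

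Choose a decent representative of $b$. Since $b$ is basic, a power of the Weil descent datum on $\M$ then differs from an effective one by an element of $\Xi$, as in \cite[Thm.~3.49]{RZ}. So $\N^\circ_K$ and $N$ descend to a finite extension $L/E$, compatibly with the given action of $W_L$. Enlarge $L$ as in (M2), and let $w\in W_L$ have $a=a(w)>0$. The eigenvalues of $w$ on the slope $s$ part of $h(N)$ have valuation $as$. Indeed, this holds for a Chow motive over the residue field of $L$, where $w$ acts as a power of the Frobenius endomorphism, and the property passes to cones and summands.

By Prop.~\ref{structure} we may choose $w$ to act on $M_\ell$ as the scalar $p^{ad/2}$. Then $\sum_s\tau_s(xw^j)=\tau(x)p^{jad/2}$ for all $j\geq0$. The term indexed by $s$ is an exponential polynomial in $j$ whose bases have valuation $as$. By linear independence, $\tau_{d/2}(x)=\tau(x)$.
\end{proof}

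\subsection{Proof of Thm.~\ref{rational}.}
Let $R$ be the quotient of $\RR$ by the radical of the form $\tau(xy)$. There is no cancellation among the $M_{\ell,i}$, so $R\otimes\Q_\ell$ is the image of $\RR\otimes\Q_\ell$ in $\End M_\ell$. Thus $R$ is a finite-dimensional semisimple $\Q$-algebra.

Let $R_1$ be a simple factor. Since $\tau$ is rational and independent of $\ell$, all simple $R_1\otimes\QQ_\ell$-modules occur in $M_\ell\otimes\QQ_\ell$ with the same multiplicity $c$, and $c$ does not depend on $\ell$. We claim that the index of $R_1\otimes_\Q\DD^{\mathrm{op}}$ divides $c$. By the Albert-Brauer-Hasse-Noether theorem this can be checked locally. It is enough to find, over each completion of $\Q$, a module or virtual module in which every absolutely simple module of this algebra has multiplicity $\pm c$.

At $\ell\neq p$, take $M_\ell\otimes\TT_\ell^*$.

At $p$, the simple isocrystal of slope $d/2$ has endomorphism algebra $\DD\otimes\Q_p$. So the isocrystals of Prop.~\ref{motive} amount to two modules over $\RR\otimes\DD^{\mathrm{op}}\otimes\Q_p$. Take the difference of their semisimplifications.

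At $\infty$, choose $\ell$ as in Prop.~\ref{cup}. Then $M_\ell\otimes\CC$ has a bilinear form $\beta$ and a positive Hermitian form $h$, with the same adjoint. The formula $\beta(u,v)=h(u,jv)$ defines a conjugate-linear bijection $j$ commuting with $\RR$. Since $h(u,j^2u)=(-1)^dh(ju,ju)$, the operator $(-1)^dj^2$ is positive. Dividing $j$ by its square root, we may assume $j^2=(-1)^d$. This is a real structure if $d$ is even and a quaternionic structure if $d$ is odd, as required.

The claim gives a semisimple $\RR\otimes\DD^{\mathrm{op}}$-module $V_U$ with $V_U\otimes_\DD\TT_\ell\cong M_\ell$ for all $\ell$. It is unique up to isomorphism. Simple modules over this algebra correspond to simple smooth $\DD$-linear representations of $\PP$ with nonzero $U$-invariants. By uniqueness, the multiplicities are compatible as $U$ shrinks. We obtain a semisimple $\DD$-linear representation $(\rho,V)$ of $\PP$ with $V^U\cong V_U$ for all $U$. Then $V\otimes_\DD\TT_\ell\cong\HH^\circ_\ell$, with $\PP$ acting on the first factor, since both sides are semisimple and have the same $U$-invariants for all $U$.

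Finally set $gv=\rho(g)v\,\Phi^{-a(g)}$. This action is semilinear, and the diagonal action on $V\otimes_\DD\TT_\ell$ is $\rho\otimes1$. As $\Phi^4=p^{2d}$, the assertion about $W_E$ follows from Prop.~\ref{structure}.\qed

\section{Realization in the middle cohomology of a variety}\label{realization}

In this section we prove Thm.~\ref{general} except for part (ii). By taking disjoint unions we may replace $V$ by a simple summand.

\subsection{Generators and Relations.}
A normal subgroup $W'\subset W_E$ of finite index acts trivially on $V$ and on $\DD$. The matrix coefficients of $V$ have compact support on the locally profinite group $\PP/W'$, so $V$ is projective among smooth representations of this group.

Choose a surjection $\DD[\Sigma]\to V$, where $\Sigma$ is the quotient of $\PP/W'$ by a compact open subgroup, small enough that the kernel is nonzero. By projectivity the kernel is finitely generated. So it is spanned by finitely many $\PP$-orbits of {\em relations}
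$$\alpha=[s_1]a_1+\dots+[s_t]a_t,\qquad s_i\in\Sigma\text{ distinct},\quad 0\neq a_i\in\OO.$$

Let $S$ be a projective variety, defined over $\F_p$, with $H_d(S)=\TT_\ell$. A {\em block} for $\alpha$ is a variety $R_\alpha$ of finite type and pure dimension $d$, containing disjoint closed copies $S_1,\dots,S_t$ of $S$, such that for all $\ell\neq p$:
\begin{itemize}
\item[(a)] $\bigoplus_iH_d(S_i)\to H_d(R_\alpha)$ is surjective, with kernel $\{(a_1x,\dots,a_tx):x\in\TT_\ell\}$;
\item[(b)] $\bigoplus_iH_{d-1}(S_i)\to H_{d-1}(R_\alpha)$ is injective.
\end{itemize}

\begin{lemma}\label{gluing}
If a representative of each orbit of relations has a block, then there is a variety $\X^\circ$ of pure dimension $d$ with a semilinear action of $\PP$ and $H_d(\X^\circ)\cong V\otimes_\DD\TT_\ell$ for all $\ell\neq p$.
\end{lemma}

\begin{proof}
The block of a representative $\alpha$ is defined over a finite field. Let $H$ be the subgroup of $\PP$ which fixes this field and all the $s_i$ and $a_i$. Let $H$ act on $R_\alpha$ through Galois, and form $\PP\times_HR_\alpha$. This is a disjoint union of blocks for the translates of $\alpha$.

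Glue all these blocks to $\Sigma\times S$, identifying $S_i$ with $\{s_i\}\times S$. The group $H$ has finite index in the stabilizer of each $s_i$, so every copy of $S$ meets finitely many blocks, and it meets at least one. Each block is attached by a pushout of two closed immersions. So the result is a variety $\X^\circ$, and its components are those of the blocks. In the Mayer-Vietoris sequence
$$\bigoplus_{\alpha,i}H_d(S_i)\to\bigoplus_\alpha H_d(R_\alpha)\oplus\bigoplus_\Sigma H_d(S)\to H_d(\X^\circ)\to\bigoplus_{\alpha,i}H_{d-1}(S_i),$$
the last map is zero by (b). By (a), the cokernel of the first map is $V\otimes_\DD\TT_\ell$.
\end{proof}

\subsection{Case of $d=2m$ even.}
Let $S=\pr^1\times\pr^{m-1}$, and let $\varsigma\colon S\to\pr^{d-1}$ be the Segre embedding, which has degree $m$. Condition (b) is empty, as $S$ has no odd homology.

Take two copies of $\pr^d$, each containing $\varsigma(S)$ in a hyperplane. Glue them along general linear subspaces $\pr^m$, by a general linear isomorphism. The two copies of $S$ meet this $\pr^m$ in disjoint finite sets, so they are disjoint. Each spans $H_d$, and their classes agree. This is a block for the relation $x_1=x_2$. Call it a {\em link}.

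Next, embed $S$ in $\pr^1\times\pr^{d-1}$ in three ways: by $(\text{constant},\varsigma)$, by the identity of $\pr^1$ times a linear embedding, and by $(\mathrm{pr}_1,\varsigma)$. If $h_1,h_2$ are the hyperplane classes, then $h_2^m$ and $h_1h_2^{m-1}$ form a basis of $H^d$. Their degrees on the three copies are $(m,0)$, $(0,1)$ and $(m,1)$. Attach a link to each copy by one of its ends. This does not change $H_d$, and the free ends are disjoint. We obtain a block for $x_3=x_1+x_2$.

Every integral linear relation is equivalent to a finite system of relations of these two kinds, in which the auxiliary variables are determined by the original ones. (Links duplicate variables, and $x=x+x$ produces zero.) Gluing the corresponding blocks as in Lemma~\ref{gluing} gives a block for the given relation. This proves Thm.~\ref{general} for even $d$, including (i).

\subsection{Case of $d=2m+1\geq3$ odd.}
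For $Y\subset\pr^u$, let $\Cone(Y)\subset\pr^{u+m}$ be the cone with vertex $\pr^{m-1}$. The complement of the vertex is a vector bundle of rank $m$ over $Y$. So $H_i(\Cone(Y))=H_{i-2m}(Y)(m)$ for $i\geq2m$, naturally in $Y$, and there is no odd homology in lower degrees. We take $S=\Cone(\EE)$, where $\EE$ is embedded by the complete linear system of a large multiple $c\cdot o$ of the origin.

Given $\alpha$, let $A$ be the quotient of $\EE^t$ by the image of $(a_1,\dots,a_t)$. Let $\phi_i\colon\EE\to A$ be the coordinate maps, and let $L$ be ample on $A$. For large $c$, choose embeddings $\psi_i\colon\EE\to\pr^v$ given by $\OO_\EE(c\cdot o)\otimes\phi_i^*L^{-1}$. The maps $(\phi_i,\psi_i)$ embed $\EE$ in $A\times\pr^v$, and each pulls $L\boxtimes\OO(1)$ back to $\OO_\EE(c\cdot o)$. Replace this bundle by a power, and $c$ by the same multiple, so that it is very ample and cuts out the complete linear system on each curve. One value of $c$ serves for all the finitely many $\alpha$.

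Cut $A\times\pr^v$ by hypersurfaces containing the $t$ curves, down to a subvariety $Y$ of pure dimension $m+1\geq2$. By weak Lefschetz, $H_1(Y)=H_1(A)$. So $\Cone(Y)$ has dimension $d$ and contains $t$ copies of $S$ satisfying (a). It remains to separate them and to arrange (b).

The cone over $c\cdot o$ is a hyperplane section $D$ of $S$, supported on a $\pr^m$. Choose distinct points $0,\infty\in\pr^m$, and let $S^+$ be the blow-up of $S\times\pr^m$ along $D\times0$. The exceptional divisor is a projective bundle over $D$, so the blow-up does not change odd homology. Thus $S\times\infty$ and the strict transform of $S\times0$ are disjoint copies of $S$, and both induce the same isomorphism $H_d(S)\cong H_d(S^+)$. The line $H_{d-1}(S)$ injects into $H_{d-1}(S^+)$ from either end. The $m$-th power of the exceptional class vanishes on the first copy and is nonzero on the second.

Attach an $S^+$ along $S\times\infty$ to each copy of $S$ in $\Cone(Y)$. By Mayer-Vietoris this does not change $H_d$. The free ends are disjoint. The powers of the exceptional classes extend by zero, which proves (b). This proves the first assertion of Thm.~\ref{general} for odd $d$.

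\section{Construction of the stable Lubin-Tate variety}\label{construction}

\subsection{Cuspidal Types.}

\begin{defn}\label{types}
Consider pairs $(\tilde K,\lambda)$, where $\tilde K\subset G(F)$ is open, contains the center and is compact modulo it, and $\lambda$ is a class of smooth irreducible complex representations of $\tilde K$. We say $G$ {\em has cuspidal types} if there is a set of such pairs, stable under conjugation, $\Aut(\CC)$ and unramified twists, for which compact induction is a bijection from conjugacy classes onto irreducible supercuspidal representations.
\end{defn}

For inner forms of $\GL_n$ one takes the extended maximal simple types of Bushnell-Kutzko and S\'echerre-Stevens. They are stable under unramified twists by definition. For the other properties, and for other groups, see Henniart-Vign\'eras~\cite{HV}.

\begin{lemma}\label{induced}
If $G$ and $J$ have cuspidal types, then $V=\bigoplus_xV_x$, where the $V_x$ are finite-dimensional $\DD$-subspaces permuted by $\PP$, and the stabilizer $\mathcal{K}_x$ of $V_x$ acts on it through a finite group.
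\end{lemma}

\begin{proof}
Let $\tilde V=\ind_\PP^{\overline\GG}V$. It is graded by the finite abelian group $\overline\GG/\PP$. The representation $\tilde V\otimes_\Q\CC$ of $G(F)\times J(F)$ is admissible and is a sum of supercuspidals. So it is the direct sum of its isotypic spaces for the pairs $\theta=(\tilde K\times\tilde K',\lambda\otimes\lambda')$ of types. These spaces are finite-dimensional and stable under $\DD$ and $W_E$.

Group the $\theta$ into classes $x$ under $\Aut(\CC)$ and twisting by characters of $\overline\GG/\PP$. Each class is finite, because $\lambda\otimes\lambda'$ has finite image. The sum of the isotypic spaces over a class is defined over $\Q$ and is graded. Let $V_x$ be its intersection with $V$. The stabilizer of $x$ in $\overline\GG$ contains $\tilde K/\Xi\times\tilde K'/\Xi\times W_E$ with finite index, so the last claim follows from Thm.~\ref{rational}.
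\end{proof}

\subsection{Case of $d=2m+1\geq3$.}
We now prove Thm.~\ref{general}(ii). Fix $x$ as in Lemma~\ref{induced}.

Prop.~\ref{fermat} gives a smooth projective $Z/\F_p$ of dimension $2m-2$, with ample canonical bundle and no odd homology. It carries an action of a finite group $\Delta$, and there is a rational representation $Q$ of $\Delta\rtimes\Gal(\kb/\F_p)$ such that $(Q^*\otimes H_*(Z))^\Delta$ is $\Q_\ell(m-1)$, placed in degree $2m-2$. For $m=1$ take $Z$ to be a point and $\Delta$ trivial.

Apply Prop.~\ref{surface} to the group $\Delta\rtimes\mathcal{K}_x$ acting on $V_x\otimes_\Q Q^*$. We get a stable surface $Y$ with a semilinear action of this group, free on $\Delta$, such that
$$H_1(Y)=0,\qquad H_3(Y)=\left(V_x\otimes_\DD H_1(\EE)\right)(1)\otimes Q^*.$$
Put $Y_x=(Y\times Z)/\Delta$. This is a stable variety of dimension $d-1$ with two smooth components crossing normally, and $\mathcal{K}_x$ acts on it semilinearly. By the K\"unneth formula its only odd homology is
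$$H_d(Y_x)=\left(H_3(Y)\otimes H_{2m-2}(Z)\right)^\Delta=V_x\otimes_\DD\TT_\ell.$$

Let $\mathcal{T}/\F_p$ be the curve made of projective lines glued at $0$, $1$ and $\infty$ according to the infinite trivalent tree. It is stable and connected, and $H_1(\mathcal{T})=0$. So $\X_x=Y_x\times\mathcal{T}$ is stable of dimension $d$, and
$$H_d(\X_x)=H_d(Y_x)\oplus\left(H_{d-2}(Y_x)\otimes H_2(\mathcal{T})\right)=V_x\otimes_\DD\TT_\ell.$$
Let $\X^\circ=\coprod_x\PP\times_{\mathcal{K}_x}\X_x$, where $x$ runs over representatives of the $\PP$-orbits. Then $H_d(\X^\circ)=V\otimes_\DD\TT_\ell=\HH^\circ_\ell$. This completes the proof of Thm.~\ref{general}.

If $\mathcal{T}$ is replaced by $\pr^1$, then $H_d$ is unchanged and the variety has normal crossings, but $\omega$ is no longer ample.

\subsection{Case of $n=2$.}\label{curves}
Here we follow a suggestion in \cite[Rmk.~1.3]{W09} and take the curves from the Lubin-Tate tower itself. For a point $y$ of type 2 of the Berkovich curve $\M_K$, let $X_y$ be the smooth projective curve whose function field is the residue field at $y$. By semistable reduction, $\bigoplus_yH^1(X_y)$ is the weight one part of $H^1_c(\M_K)$, functorially in $K$. (Weights are measured on $\N$.) In the limit this is the supercuspidal part, since the rest consists of twists of the Steinberg representation and has weight zero~\cite{Car}.

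Let $\M'$ be a connected component of $\varprojlim\M_K$. Its stabilizer $\GG'$ is the kernel of the map $\GG\to F^\times$ formed from the determinant, the reduced norm and the reciprocity map~\cite{Str}. It is a $(K\cap\SL_2(F))$-torsor over a component of $\M_K$. By~\cite{FGL} it is also a torsor over Drinfeld's half plane $\Omega$, under the norm one group $B^1$.

Let $\Sigma$ be the set of points $x$ of $\M'$ whose image $x_K$ has positive genus for some $K$. Let $\kappa(x)=\bigcup_K\kb(X_{x_K})$ be the residue field at $x$.

\begin{lemma}
For $x\in\Sigma$, an open subgroup of $\SL_2(F)$ fixes $x$ and acts trivially on $\kappa(x)$.
\end{lemma}

\begin{proof}
The image $z\in\Omega$ of $x$ has type 2. So its stabilizer $H'\subset\GL_2(F)$ is open, and an open subgroup of $H'$ acts trivially on $\kappa(z)$. The stabilizer $H$ of $x$ in $\GL_2(F)\times B^\times$ surjects onto $H'$. Put $H_1=H\cap\SL_2(F)$ and $H_2=H\cap B^1$, and let $H_0\subset H_1$ be the kernel of the action on $\kappa(x)$. Both $H_0$ and $H_1$ are normalized by $H'$.

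A subgroup of $\SL_2(F)$ normalized by $H'$ is open as soon as it contains a nontrivial unipotent element. Indeed, conjugating by a torus of $\GL_2$ shows that it contains an open subgroup of a unipotent radical. It then contains an open subgroup of a second one, and these two generate an open subgroup.

The orbit of $x$ contributes the nonzero summand $\ind_{H_1}^{\SL_2(F)}\varinjlim H^1(X_{x_K})$ to the supercuspidal part. If $H_1$ met a unipotent radical trivially, integration over that radical would give a nonzero invariant functional on this summand. So $H_1$ is open.

The group $H_2$ surjects onto $\Aut(\kappa(x)/\kappa(z))$. Hence an open subgroup $H_1'\subset H_1$ acts on $\kappa(x)$ through elements of $H_2$, and these commute with $H_1$. So $H_0$ contains $[H_1,H_1']$, which contains a nontrivial unipotent element. Thus $H_0$ is open.
\end{proof}

For small $K$, then, $x$ is the only point above $x_K$, and $\kappa(x)$ is purely inseparable over $\kb(X_{x_K})$. The stabilizer $\GG_x\subset\GG'$ fixes a point of the Bruhat-Tits tree, so we can choose such a $K$ normalized by $\GG_x$. Then $\GG_x$ acts semilinearly on $\X_x=X_{x_K}$. The supercuspidal part $\HH'$ of $H_1(\M')$ is $\bigoplus_{x\in\Sigma}H_1(\X_x)$.

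Let $\X=\coprod_{x\in\GG'\backslash\Sigma}\GG\times_{\GG_x}\X_x$. Both $H_1(\X)$ and $\HH_\ell$ are induced from the representation $\HH'$ of $\GG'$, the first abstractly and the second smoothly. Frobenius reciprocity gives
\begin{equation}\label{n2}
\Hom_{\GL_2(F)}(\pi,H^1(\X,\QQ_\ell))=\Hom_{\SL_2(F)}(\HH',\check\pi)=\Hom_{\GL_2(F)}(\HH_\ell,\check\pi).
\end{equation}
The curve $\X$ is already stable in the sense of~\cite{W09}. If $\X_x$ has genus one, attach branches of $\mathcal{T}$ along a $\GG_x$-orbit of points, which is finite. This makes $\omega$ ample and does not change $H^1$.

\subsection{Conclusion of Proof of Main Theorem}
For the Lubin-Tate datum we have $G=\GL_n$, $J(F)=B^\times$, $E=F$ and $d=n-1$. By (F1), $\HH_\ell$ is the supercuspidal part of $H^{n-1}_{\mathrm{LT}}(n-1)$. Take $\X$ from Thm.~\ref{general}(i) if $n$ is odd, from Thm.~\ref{general}(ii) if $n\geq4$ is even, and from \S\ref{curves} if $n=2$. Its components are smooth, and it is stable if $n$ is even. In every case
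$$\Hom_{\GL_n(F)}(\pi,H^{n-1}(\X,\QQ_\ell))=\Hom_{\GL_n(F)}(\HH_\ell,\check\pi),$$
by duality or by \eqref{n2}. This vanishes unless $\pi$ is supercuspidal, and it is then given by \eqref{NALT}.

Finally, let $n=2m+1$, and let $\X$ be any nonempty stable variety of dimension $2m$ on which $\GL_n(F)$ acts $\kb$-linearly. The class $c_1(\omega)^m$ is invariant, and it is nonzero because $\omega$ is ample on each component. So the trivial representation, which is not supercuspidal, occurs in $H^{n-1}(\X,\QQ_\ell)$. Hence no stable variety has the required property.\qed

\section{Appendix: Two auxiliary varieties}\label{appendix}

\subsection{On a stable surface with $H^1=0$}
Here $\OO=\End\EE_{\kb}$ and $\DD=\OO\otimes\Q$.

\begin{prop}\label{surface}
Let $\mathcal{K}$ be a group mapping to $\Gal(\kb/\F_p)$, and let it act semilinearly, through a finite quotient, on a finite-dimensional right $\DD$-vector space $V'$. Let $\Delta$ be a finite subgroup which acts trivially on $\kb$ and injects into a finite quotient of $\mathcal{K}$. There is a stable surface $Y=Y_1\cup Y_2$ with normal crossings, with a semilinear action of $\mathcal{K}$ which preserves $Y_1$ and $Y_2$ and is free on $\Delta$, such that for all $\ell\neq p$,
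$$H_1(Y)=0,\qquad H_3(Y)\cong\left(V'\otimes_\DD H_1(\EE)\right)(1).$$
\end{prop}

We use Bertini's theorem over a finite field in the following form \cite{Poo04,Poo08,Wutz}. Let $X$ be a smooth locally closed subscheme of projective space, and let $I$ be a finite set of closed points. In every large degree there is a hypersurface which misses $I$ and meets $X$ transversally. If $\dim X\geq3$, it can be chosen to contain a given smooth projective curve in $X$ disjoint from $I$.

\begin{proof}
The first step is the construction of Godeaux and Serre. All of $\OO$ is defined over $k'=\F_{p^2}$. Choose a finite quotient $\Gamma$ of $\mathcal{K}$ which acts on $V'$ and $k'$, and into which $\Delta$ injects. Let $k_0=(k')^\Gamma$. A $\Gamma$-stable $\OO$-lattice $L\subset V'$ is projective, because $\OO$ is a maximal order. So $A=L\otimes_\OO\EE_{k'}$ is an abelian variety with a semilinear action of $\Gamma$, and $H_1(A_{\kb})=V'\otimes_\DD H_1(\EE)$.

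Let $P_1=A\times_{k_0}\pr(k_0[\Gamma]^3)$, and embed $P_1$ equivariantly in a projective space $P_2$ over $k'$. After adding copies of the regular representation, $\Gamma$ acts freely on each $P_i$ outside a closed subset of codimension at least $3$. The quotients $P_i/\Gamma$ are projective over $k_0$ and smooth outside the images of these subsets.

Cut $P_1/\Gamma$ by hypersurfaces of large degree, each missing a point of every remaining component of the bad subset. Pulling back, we get a smooth complete intersection surface $Y_1\subset P_1$ with ample canonical bundle, on which $\Gamma$ acts freely. By weak Lefschetz, $H^1(Y_1)=H^1(A)$. One more cut gives a smooth ample $\Gamma$-stable curve $D\subset Y_1$. It is geometrically connected over $k'$, of genus at least $2$. Cutting $P_2/\Gamma$ in the same way by hypersurfaces containing $D/\Gamma$, we get a smooth complete intersection surface $Y_2\subset P_2$ containing $D$. It has a free action of $\Gamma$, ample canonical bundle, and $H^1=H^3=0$.

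Glue $Y_1$ and $Y_2$ along $D$, and extend scalars from $k'$ to $\kb$ to get $Y$. The sheaf $\omega$ restricts to $K_{Y_i}+D$ on $Y_i$. This has positive degree on $D$, by adjunction, and on every other curve. It then has positive square, so it is ample. Thus $Y$ is stable.

By Mayer-Vietoris, $H^1(Y)$ is the kernel of $H^1(Y_1)\to H^1(D)$, which is zero since $D$ is ample. The map $H^2(Y_1)\to H^2(D)$ is onto, so $H^3(Y)=H^3(Y_1)$. Cup product with the class of $D$ identifies this equivariantly with $H^1(A)(-1)$.
\end{proof}

\subsection{On the Fermat hypersurface}
Let $m\geq2$. Choose $r\in\{3,4\}$ prime to $p$, and a multiple $\nu>2m$ of $r$ prime to $p$. Let $Z\subset\pr^{2m-1}$ be given by
$$x_1^\nu+\dots+x_m^\nu=y_1^\nu+\dots+y_m^\nu.$$
It is smooth of dimension $2m-2$, with ample canonical bundle and no odd homology. The group $\Delta=\mu_\nu(\kb)^{2m}\rtimes\Z/2\Z$ acts on it, by scaling the coordinates and by exchanging $x$ with $y$.

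\begin{prop}\label{fermat}
There is a two-dimensional rational representation $Q$ of $\Delta\rtimes\Gal(\kb/\F_p)$ with finite image such that, for all $\ell\neq p$, the space $(Q^*\otimes H_*(Z))^\Delta$ is $\Q_\ell(m-1)$, placed in degree $2m-2$.
\end{prop}

\begin{proof}
Let $\chi(\zeta,\eta)=\prod_i(\zeta_i/\eta_i)^{\nu/r}$, a character of $\mu_\nu^{2m}$ of order $r$. It is trivial on the diagonal and nontrivial on each factor. So each of $\chi$ and $\chi^{-1}$ occurs exactly once in the homology of $Z$, in degree $2m-2$; see~\cite{SK}.

For $\xi\in\mu_\nu^m$ let $L_\xi\subset Z$ be the linear space $x_i=\xi_iy_i$. Let $Q$ be the $\{\chi,\chi^{-1}\}$-part of the permutation representation on the $L_\xi$. It is defined over $\Q$ because $r$ is $3$ or $4$. It is absolutely irreducible under $\Delta$, because the involution exchanges $\chi$ and $\chi^{-1}$.

It remains to see that the cycle map $Q\otimes\Q_\ell(m-1)\to H_{2m-2}(Z)$ is nonzero. If exactly $j$ of the $\xi_i$ equal $1$, then $L_1\cap L_\xi=\pr^{j-1}$, and the excess intersection formula gives $L_1\cdot L_\xi=(1-(1-\nu)^j)/\nu$. Hence
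$$\sum_\xi\chi(\xi,1)\,L_1\cdot L_\xi=-(-\nu)^m/\nu\neq0.$$
So $Q\otimes\Q_\ell(m-1)$ is the whole $Q$-isotypic part of $H_*(Z)$, and Schur's lemma finishes the proof.
\end{proof}

\end{document}
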